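\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\op}{\mathrm{op}}
\newcommand{\alg}{\mathrm{alg}}

\title[Derivations on free group factors]{A short proof of the extension
theorem for derivations on free group factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L10; Secondary 46L54}
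\keywords{Free group factor, derivation, affiliated operator,
\(L^2\)-Betti number, area formula}

\begin{document}

\begin{abstract}
Huang, Kudaybergenov, Sukochev and Yan recently showed that a derivation
from a free group factor \(M\) to \(\Aff(M\bar\otimes M^{\op})\) may take
arbitrary values on the semicircular generators, and that the first
\(L^2\)-Betti number of \(M\) is infinite. We give shorter proofs of both
results. They rest on one inequality for approximate polynomial relations,
which we obtain by minimizing a polynomial and applying the area formula.
The extension theorem is the case of exact relations. The Betti number is
computed by Liouville's method, without automatic continuity and without
the isomorphism of the free group factors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Connes and Shlyakhtenko \cite{CS} attached \(L^2\)-Betti numbers to tracial
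\(*\)-algebras. Thom \cite{Thom} expressed the first of them through
derivations with values in affiliated operators, and asked which
derivations of a group algebra extend to its von Neumann algebra.
Derivations that are continuous from the norm topology to the measure
topology are always inner, by work of Alekseev \cite{Alekseev} for free
group factors and of Popa and Vaes \cite{PV} in general. In November 2026,
Huang, Kudaybergenov, Sukochev and Yan \cite{HKSY} showed that, once
continuity is dropped, there is no obstruction to extension for free group
factors. The purpose of this note is to simplify their proof.

Throughout, \(2\le n<\infty\), the tuple \(S=(s_1,\ldots,s_n)\) is a
standard free semicircular family, and \(M=W^*(S)\cong L(\F_n)\) has trace
\(\tau\). Let \(N=M\bar\otimes M^{\op}\), with product trace \(\tau_N\), and
let \(E=\Aff(N)\) be its algebra of affiliated operators. Set
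\(L_a=a\otimes1\) and \(R_a=1\otimes a^{\op}\). A \emph{derivation} is a
\(\C\)-linear map \(\delta:M\to E\) with
\[
 \delta(ab)=L_a\delta(b)+R_b\delta(a),\qquad a,b\in M.
\]
Derivations form a right \(E\)-module \(\Der_\C(M,E)\). The maps
\(a\mapsto(L_a-R_a)\xi\), \(\xi\in E\), form a submodule \(\Inn(M,E)\), and
the quotient is denoted by \(H^1_{\alg}(M,E)\). By
\cite[Corollaries~3.4 and~3.7]{Thom},
\begin{equation}\label{eq:duality}
 \beta_1^{(2)}(M,\tau)=\dim_N H^1_{\alg}(M,E).
\end{equation}
The two statements below are Theorem~1.1 and Corollary~1.2 of \cite{HKSY}.

\begin{theorem}\label{thm:main}
Given any \(\eta_1,\ldots,\eta_n\in E\), some derivation \(\delta:M\to E\)
satisfies \(\delta(s_i)=\eta_i\) for all \(i\).
\end{theorem}

\begin{corollary}\label{cor:main}
One has \(\beta_1^{(2)}(L(\F_n),\tau)=\infty\). In particular,
\(H^1_{\alg}(M,E)\ne0\).
\end{corollary}

We deduce both from a single inequality. Let \(P\) be a finite system of
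polynomials, let \(Y\) be a tuple in \(M\), and let \(A\) and \(B\) be the
derivatives of \(P(S,Y)\) in \(S\) and in \(Y\).
Proposition~\ref{prop:main} says that, for a contractive row \(W\) over
\(N\),
\begin{equation}\label{eq:intro}
 \|P(S,Y)\|_2<t<1,\quad WB=0
 \qquad\Longrightarrow\qquad
 \|WA\|_2^2\le\frac{C}{\log(1/t)} .
\end{equation}
Theorem~\ref{thm:main} follows on letting \(t\) tend to zero.

Several ideas are taken from \cite{HKSY}: the passage to random matrices,
the potential \(\langle w,P(x,y)\rangle\), the combination of the symmetry
of its Hessian with B\'ezout's bound, and the final use of
self-injectivity. The inequality \eqref{eq:intro} is a weak form of
\cite[Theorem~A.1]{HKSY}, whose proof suggested the resolvent used in
Section~\ref{sec:relations}.

The simplification lies in the geometric estimate and in the way it is
applied. The estimate in \cite{HKSY} bounds packing numbers. It is proved
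by thickening a rescaled gradient graph along its normal bundle and sorting
the terms of the resulting Jacobian, or alternatively by the monotonicity
formula for minimal submanifolds. It is then compared with separated sets
built inside spectral subspaces. We bound a volume instead. The gradient in
the base variable \(x\) is replaced by a free parameter \(\xi\), and the
auxiliary variable is chosen by minimizing one polynomial. The volume form
in \((x,\xi)\) is then exactly a power of \(t\) times a sum of Jacobians of
bounded polynomial maps (Section~\ref{sec:volume}). The matching lower
bound is the volume of a linear image of a cube
(Section~\ref{sec:relations}). Packings, normal bundles, spectral subspaces
and strong convergence of random matrices are no longer needed. Choosing a
point of low algebraic complexity in each fibre is a familiar step in
Yomdin's quantitative Sard theory \cite{Yomdin,LRT}. Our way of doing it,
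by a linear tilt followed by the area formula, comes from the
Alexandrov--Bakelman--Pucci method \cite[Section~9.1]{GT}.

In \cite{HKSY} the corollary is derived from the theorem in two ways. One
uses descriptive set theory and the Popa--Vaes theorem, and the other uses
the isomorphism of the free group factors \cite{OpenAI,Shl}.
Section~\ref{sec:betti} uses neither. It reads \eqref{eq:intro} as an
analogue of Liouville's inequality, and shows that suitable rapidly
convergent series have independent differentials. The terms of these series
are long group words, an idea that goes back to \cite{Alekseev}. No result
of \cite{HKSY} is used in what follows.

\section{A volume estimate for polynomial gradients}\label{sec:volume}

If \(F:\R^r\to\R^r\) is a polynomial map of degree at most \(p\), where
\(p\ge1\), and \(U\subset\R^r\) is compact, then
\begin{equation}\label{eq:area}
 \vol F(U)\le\int_U|\det F'|\le p^r\vol F(U).
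\end{equation}
Indeed, by the area formula \cite[Theorem~3.2.3]{Federer}, the middle term
is the integral over \(\R^r\) of the number of preimages in \(U\), and
almost every point has only regular preimages. A regular preimage is an
isolated complex solution of \(r\) equations of degree at most \(p\).
B\'ezout's inequality \cite[Example~12.3.1]{Fulton} allows at most \(p^r\)
such solutions.

\begin{lemma}\label{lem:volume}
Let \(a,b,p\ge1\) be integers, put \(D=a+b\), and let \(\Phi\) be a real
polynomial of degree at most \(p\) on \(\R^a\times\R^b\). For \(\rho\ge1\)
and \(t>0\), let \(\Sigma\) be the set of \((x,\xi)\in\R^a\times\R^a\) such
that
\begin{equation}\label{eq:sigma}
 |x|^2+|u|^2+t^{-2}\,|\nabla\Phi(x,u)-(\xi,0)|^2\le\rho D
\end{equation}
for some \(u\in\R^b\). Then \(\Sigma\) is compact and
\(\vol\Sigma\le C^Dt^a\), where \(C=8\pi p^2e^{5\rho}\).
\end{lemma}

\begin{proof}
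Regard
\[
 v=(x,u),\qquad g=t^{-1}\bigl(\nabla\Phi(v)-(\xi,0)\bigr),\qquad
 f=|v|^2+|g|^2
\]
as polynomials in \((x,\xi,u)\in\R^{2a+b}\). The sublevel sets of \(f\) are
compact, and \(\Sigma\) is the projection of \(\{f\le\rho D\}\).

Fix \((x,\xi)\in\Sigma\) and \(\lambda\in[0,1]^b\). Since
\(|\langle\lambda,u\rangle|\le(f+D)/2\), the function
\(u\mapsto f-\langle\lambda,u\rangle\) attains its minimum. A minimizer
satisfies \(\nabla_uf=\lambda\), and comparison with the point in
\eqref{eq:sigma} shows that it satisfies \(f\le(3\rho+2)D\le5\rho D\).
Therefore
\[
 \Sigma\times[0,1]^b\subset F(U),\qquad\text{where}\quad
 F=(x,\xi,\nabla_uf),\quad
 U=\{f\le5\rho D,\ \nabla_uf\in[0,1]^b\}.
\]

Because the Hessian of \(\Phi\) is symmetric,
\[
 \sum_{i=1}^a dx_i\wedge d\xi_i=t\sum_{j=1}^D dg_j\wedge dv_j .
\]
Take the \(a\)th exterior power of this identity, divide by \(a!\), and
multiply by the differentials of the \(b\) components of \(\nabla_uf\).
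This gives
\[
 \det F'=t^a\sum_{I}\pm\det F_I',\qquad F_I=(g_I,v_I,\nabla_uf),
\]
where \(I\) runs over the \(a\)-element subsets of \(\{1,\ldots,D\}\). Each
\(F_I\) is a polynomial self-map of \(\R^{2a+b}\) of degree at most \(2p\).
It sends \(U\) into
\(\{z\in\R^{2a}:|z|^2\le5\rho D\}\times[0,1]^b\), a set of volume at most
\(e^{5\rho D}\int_{\R^{2a}}e^{-|z|^2}dz=e^{5\rho D}\pi^a\). Applying
\eqref{eq:area} to \(F\) and to each \(F_I\), we obtain
\[
 \vol\Sigma\le t^a\sum_I\int_U|\det F_I'|
 \le t^a\,2^D(2p)^{2D}e^{5\rho D}\pi^D .\qedhere
\]
\end{proof}

\section{The Jacobian of an approximate relation}\label{sec:relations}

Let \(Y=(Y_1,\ldots,Y_q)\in M^q\), and let \(P=(P_1,\ldots,P_\ell)\) be a
column of noncommutative polynomials in letters \(X_1,\ldots,X_{n+q}\).
Nothing is assumed to be self-adjoint except \(S\). The partial derivative
\(\partial_j\) is the linear map which sends a monomial to the sum of
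\(L_aR_b\) over its factorizations \(aX_jb\), with \(a\) and \(b\)
evaluated at \((S,Y)\). Split the Jacobian as
\[
 (\partial_jP_i)_{i,j}=[\,A\ B\,],\qquad
 A\in M_{\ell,n}(N),\quad B\in M_{\ell,q}(N).
\]
For a matrix over \(M\) or \(N\), let \(\|\cdot\|_2^2\) be the sum of the
squared \(L^2\)-norms of its entries. We say that \((P,Y)\) has \emph{size
at most \(K\)} if \(K\) bounds \(q\), \(\ell\), each \(\|Y_j\|\), and the
degree and the sum of the moduli of the coefficients of each \(P_i\).

\begin{proposition}\label{prop:main}
For each integer \(K\ge1\) there is a constant \(C_K\ge1\), depending only
on \(K\) and \(n\), with the following property. Let \((P,Y)\) have size at
most \(K\), and let \(\|P(S,Y)\|_2<t<1\). If \(W\in M_{1,\ell}(N)\)
satisfies \(\|W\|\le1\) and \(WB=0\), then
\[
 \|WA\|_2^2\le\frac{C_K}{\log(1/t)} .
\]
\end{proposition}

The proof takes place in \(M_k=M_k(\C)\), with normalized trace \(\tr\) and
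real inner product \(\langle a,b\rangle=k^2\re\tr(a^*b)\). Volumes and the
norm \(|\cdot|\) refer to this inner product, so that \(|a|\le k\|a\|\).
Let \(H_k\) be the subspace of Hermitian matrices. We need the following
standard fact.

\begin{lemma}\label{lem:matrices}
Let \(Y\in M^q\) with all \(\|Y_j\|\le K\), where \(K\ge1\). Fix finitely
many \(*\)-monomials and \(\varepsilon>0\). For large \(k\) there is a
Borel set \(G\subset H_k^n\) with \(\vol G\ge1/2\) such that each
\(x\in G\) admits \(y\in M_k^q\) with the following properties: all
\(\|x_i\|\) and \(\|y_j\|\) are at most \(3K\), and the traces of the given
monomials at \((x,y)\) and at \((S,Y)\) differ by less than
\(\varepsilon\).
\end{lemma}

\begin{proof}
Passing to real and imaginary parts, it suffices to treat self-adjoint
\(Y_j\) and to obtain \(\|y_j\|\le K\). By Kaplansky's density theorem we
may assume, at the cost of \(\varepsilon/2\), that \(Y_j=h_j(S)\) for
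self-adjoint polynomials \(h_j\). A standard Gaussian vector
\(x\in H_k^n\) is a tuple of independent GUE matrices. As \(k\to\infty\),
the trace of each polynomial in \(x\) converges in probability to its trace
at \(S\), and all \(\|x_i\|\le3\) with probability tending to one; see
\cite{Voi} and \cite[Theorem~5.4.2 and Lemma~3.3.2]{AGZ}.

Put \(y_j=\chi(h_j(x))\), where \(\chi(s)=\max(-K,\min(s,K))\). When all
\(\|x_i\|\le3\), the spectrum of \(h_j(x)\) lies in a fixed interval, on
which \(\chi\) is a uniform limit of polynomials. Hence the moments of
\((x,y)\) converge in probability to those of \((S,\chi(Y))=(S,Y)\). Since
the Gaussian density is at most \(1\), an event of probability at least
\(1/2\) has volume at least \(1/2\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Put \(Q=t^2(t^2+BB^*)^{-1}\) and \(\theta=\|Q^{1/2}A\|_2^2\). From \(WB=0\)
we get \(W=WQ^{1/2}\), so \(\|WA\|_2^2\le\theta\). We shall bound
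\(\theta\), which we may assume to be positive.

Let \(x\in H_k^n\) and \(y\in M_k^q\) have entries of operator norm at most
\(3K\). Form \(A_k,B_k,Q_k\) from \((x,y)\) just as \(A,B,Q\) were formed
from \((S,Y)\), with \(L_aR_b\) acting on \(M_k\) by \(h\mapsto ahb\). Then
\(A_k\) and \(B_k\) are the derivatives of \(P(x,y)\) in \(x\) and in
\(y\). The norms of \(A,B,A_k,B_k\) are bounded by some \(\Lambda\ge1\)
that depends only on \(n\) and \(K\).

The complex-linear map \(h\mapsto ahb\) has trace \(k^2\tr(a)\tr(b)\),
while \(\tau_N(L_aR_b)=\tau(a)\tau(b)\). So, for any polynomial \(\psi\),
the number \(k^{-2}\Tr(A_k^*\psi(B_kB_k^*)A_k)\) is a polynomial in the
\(*\)-moments of \((x,y)\), and the same expression in the \(*\)-moments of
\((S,Y)\) equals \((\Tr\otimes\tau_N)(A^*\psi(BB^*)A)\). Approximate
\(t^2/(t^2+s)\) uniformly on \([0,\Lambda^2]\) by such a \(\psi(s)\).
Lemma~\ref{lem:matrices} then provides \(k\) and \(G\subset H_k^n\), with
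\(\vol G\ge1/2\), such that each \(x\in G\) admits \(y\) as above with
\begin{equation}\label{eq:good}
 |P(x,y)|\le tk,\qquad \Tr(A_k^*Q_kA_k)\ge\theta k^2/2 .
\end{equation}

Consider the real polynomial
\[
 \Phi(x,u)=\langle w,P(x,y)\rangle,\qquad
 x\in H_k^n,\quad u=(y,w)\in M_k^q\oplus M_k^\ell .
\]
Its degree is at most \(K+1\), and the dimensions in
Lemma~\ref{lem:volume} are \(a=nk^2\) and \(D\le(n+4K)k^2\). Writing
\(\re\) for the Hermitian part, we have
\[
 \nabla\Phi(x,y,w)=\bigl(\re A_k^*w,\ B_k^*w,\ P(x,y)\bigr).
\]
Fix \(x\in G\) and a corresponding \(y\). Define \(T:H_k^n\to H_k^n\) by
\(T\omega=\re A_k^*Q_kA_k\omega\), so that \(0\le T\le\Lambda^2\). An
orthonormal basis of \(H_k^n\) is also a complex orthonormal basis of
\(M_k^n\), and hence \(\Tr T\ge\theta k^2/2\) by \eqref{eq:good}. In such a
basis, let \(\omega\) range over the unit cube \([0,1]^a\), and put
\[
 w=Q_kA_k\omega,\qquad \xi=(T+t)\omega .
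\]
Then
\[
 \nabla\Phi(x,y,w)-(\xi,0,0)
 =\bigl(-t\omega,\ B_k^*Q_kA_k\omega,\ P(x,y)\bigr).
\]
Since \(|\omega|\le k\sqrt n\) and \(\|B_k^*Q_k\|\le t\), condition
\eqref{eq:sigma} holds with some \(\rho\) depending only on \(n\) and
\(K\). The fibre of \(\Sigma\) over \(x\) therefore contains
\((T+t)[0,1]^a\), which has volume \(t^a\det(1+T/t)\).

By concavity, \(\log(1+s/t)\ge s\Lambda^{-2}\log(1/t)\) for
\(0\le s\le\Lambda^2\). Apply this to the eigenvalues of \(T\), integrate
over \(G\), and use Lemma~\ref{lem:volume}:
\[
 \tfrac12\,t^a\exp\Bigl(\frac{\theta k^2}{2\Lambda^2}\log\frac1t\Bigr)
 \le\vol\Sigma\le C^{(n+4K)k^2}t^a .
\]
Here \(C\) depends only on \(n\) and \(K\). Thus
\(\theta\log(1/t)\le2\Lambda^2\bigl((n+4K)\log C+\log2\bigr)\).
\end{proof}

\section{Derivations with prescribed values}\label{sec:extension}

Let \(\Omega\) be the quotient of the free left \(E\)-module with basis
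\((e_a)_{a\in M}\) by the submodule generated by
\begin{equation}\label{eq:rows}
 e_{\lambda a+b}-\lambda e_a-e_b,\qquad e_{ab}-L_ae_b-R_be_a
 \qquad(a,b\in M,\ \lambda\in\C),
\end{equation}
and let \(da\) be the class of \(e_a\). Every \(E\)-linear map
\(\varphi:\Omega\to E\) defines a derivation \(a\mapsto\varphi(da)\). The
ring \(E\) is self-injective \cite[Theorem~3.1]{Thom}: an \(E\)-linear map
into \(E\) extends from any submodule of a left \(E\)-module to the whole
module. Consequently, \emph{if \(dz_1,\ldots,dz_m\) are linearly
independent over \(E\), then a derivation may take arbitrary values at
\(z_1,\ldots,z_m\).}

To test independence, attach a letter \(X_a\) to each \(a\in M\). The
polynomials \(X_{\lambda a+b}-\lambda X_a-X_b\) and \(X_{ab}-X_aX_b\)
vanish when every letter \(X_a\) is evaluated at \(a\), and their rows of
partial derivatives are the elements \eqref{eq:rows}. Suppose that
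\(\sum_ic_i\,dz_i=0\) for a row \(c=(c_1,\ldots,c_m)\) over \(E\). Only
finitely many elements \eqref{eq:rows} are involved. So there are a finite
tuple \(Z\) in \(M\) containing the \(z_i\), a finite system \(P\) with
Jacobian \(J\) at \(Z\), and a row \(W\) over \(E\) such that
\begin{equation}\label{eq:witness}
 P(Z)=0,\qquad WJ=\sum_{i=1}^m c_ie_{z_i}.
\end{equation}
Multiply \(W\) and \(c\) on the left by \((1+WW^*+cc^*)^{-1/2}\), which is
invertible in \(E\). In proving that \(c=0\), we may thus assume that
\((W,c)\) is a contractive row over \(N\).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \(\sum_ic_i\,ds_i=0\). In \eqref{eq:witness}, write
\(Z=(S,Y)\) and \(J=[\,A\ B\,]\). Then \(WA=c\) and \(WB=0\).
Proposition~\ref{prop:main} applies for every \(t\in(0,1)\), and letting
\(t\downarrow0\) gives \(c=0\). Hence \(ds_1,\ldots,ds_n\) are linearly
independent.
\end{proof}

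\section{The first Betti number}\label{sec:betti}

For a polynomial \(f\) in \(X_1,\ldots,X_n\), write \(\partial f\in N\) for
\(\partial_1f\) evaluated at \(S\). We first find small polynomials whose
derivatives are not small.

\begin{lemma}\label{lem:words}
There are polynomials \(f_j\) such that \(\|f_j(S)\|\to0\) and
\(\liminf_j\|c\,\partial f_j\|_2>0\) for every nonzero \(c\in N\).
\end{lemma}

\begin{proof}
Let \(\phi=e^{2\pi iF}\in C^1[-2,2]\), where \(F\) is the distribution
function of the semicircle law. Then \(u=\phi(s_1)\) and \(v=\phi(s_2)\)
are free Haar unitaries. Let \(\kappa\in N\) be the divided difference
\((\phi(\lambda)-\phi(\mu))/(\lambda-\mu)\), evaluated at the commuting
pair \((L_{s_1},R_{s_1})\). The joint law of this pair is the product of
two semicircle laws, and \(\phi\) is injective on \((-2,2)\). So the normal
operator \(\kappa\) has trivial kernel. If polynomials \(\psi\) tend to
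\(\phi\) in \(C^1[-2,2]\), then \(\partial(\psi(X_1))\to\kappa\) in norm.

Consider the word \(g_j=uv\,uv^2\cdots uv^j\). Factor it as \(a_iub_i\) at
the \(i\)th occurrence of \(u\), and put
\(T_j=j^{-1/2}\sum_{i=1}^jL_{a_i}R_{b_i}\). In \(j^{-1/2}g_j\), replace
\(u\) and \(v\) by \(\psi(X_1)\) and \(\psi(X_2)\), with \(\psi\) close
enough to \(\phi\). By the Leibniz rule, this gives polynomials \(f_j\)
with
\[
 \|f_j(S)\|\le2j^{-1/2},\qquad \|\partial f_j-T_j\kappa\|\le1/j .
\]

For \(i\ne i'\), the reduced form of \(a_ia_{i'}^{-1}\) contains \(u\)
exactly \(i-1\) times and \(u^{-1}\) exactly \(i'-1\) times. These group
elements are therefore distinct. It follows that \(T_jT_j^*-1\) is
\(1/j\) times a sum of \(j(j-1)\) distinct members of the orthonormal
family \(\{L_aR_b\}\), where \(a\) and \(b\) run over the group generated
by \(u\) and \(v\). Thus \(T_jT_j^*-1\) has \(L^2\)-norm at most \(1\) and
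tends weakly to zero in \(L^2(N)\). In particular, \(\|T_j\|_4\le2\) and
\(\|cT_j\|_2\to\|c\|_2\).

Let \(\Pi\) be the spectral projection of \(|\kappa|\) for
\([\gamma,\infty)\), where \(\gamma>0\). By H\"older's inequality,
\[
 \liminf_j\|cT_j\kappa\|_2\ge\gamma\liminf_j\|cT_j\Pi\|_2
 \ge\gamma\bigl(\|c\|_2-2\|c\|\,\|1-\Pi\|_4\bigr).
\]
If \(c\ne0\), the right-hand side is positive for small \(\gamma\).
\end{proof}

\begin{proposition}\label{prop:liouville}
For every \(m\ge1\) there are \(z_1,\ldots,z_m\in C^*(S)\) such that
\(dz_1,\ldots,dz_m\) are linearly independent in \(\Omega\).
\end{proposition}

\begin{proof}
We pass to a subsequence of \((f_j)\) recursively, keeping the notation.
Once \(f_1,\ldots,f_j\) have been chosen, put
\[
 p_{j,i}=\sum_{r\le j,\ r\equiv i\ (\mathrm{mod}\ m)}f_r,
 \qquad 1\le i\le m .
\]
Take an integer \(K_j\ge j\) that bounds the degree of each \(p_{j,i}\),
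and also one plus the sum of the moduli of its coefficients. Set
\(t_j=\exp(-jC_{K_j})\), and require that \(\|f_r(S)\|<2^{-r}t_j\) for all
\(r>j\). Then the limits \(z_i=\lim_jp_{j,i}(S)\) exist in norm, and
\begin{equation}\label{eq:tail}
 \sum_{i=1}^m\|z_i-p_{j,i}(S)\|<t_j .
\end{equation}

Suppose that \(\sum_ic_i\,dz_i=0\), and take \(P,Z,W\) as in
\eqref{eq:witness}, with \((W,c)\) a contraction. Adjoin to \(P\) the \(m\)
polynomials \(X_{z_i}-p_{j,i}\), where \(p_{j,i}\) is written in \(n\) new
letters evaluated at \(S\). Treat all of \(Z\) as the auxiliary tuple
\(Y\). For large \(j\) the enlarged system has size at most \(K_j\), and by
\eqref{eq:tail} its value has \(L^2\)-norm less than \(t_j\).

By \eqref{eq:witness}, the row \((W,-c)\) annihilates the block \(B\) of
the enlarged Jacobian. Its product with the first column of the block \(A\)
is \(\sum_ic_i\,\partial p_{j,i}\). Proposition~\ref{prop:main} gives
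\[
 \Bigl\|\sum_{i=1}^mc_i\,\partial p_{j,i}\Bigr\|_2^2
 \le\frac{C_{K_j}}{\log(1/t_j)}=\frac1j .
\]
Subtracting the sums for \(j\) and \(j-1\), we find that
\(\|c_i\,\partial f_j\|_2\to0\) along \(j\equiv i\pmod m\). By
Lemma~\ref{lem:words}, \(c_i=0\) for each \(i\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Proposition~\ref{prop:liouville} and Section~\ref{sec:extension},
evaluation at \(z_1,\ldots,z_m\) is a right \(E\)-linear surjection
\(\Der_\C(M,E)\to E^m\). The module \(\Inn(M,E)\) is a quotient of \(E\).
Since \(\dim_N\) is additive on short exact sequences and \(\dim_NE=1\)
\cite[Chapters~6 and~8]{Luck}, we get \(\dim_NH^1_{\alg}(M,E)\ge m-1\).
This holds for every \(m\), so \eqref{eq:duality} completes the proof.
\end{proof}

\end{document}
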